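\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\mod{\operatorname{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\V}{\mathcal{V}}
\newcommand{\FV}{\mathfrak{F}(\mathcal{V})}
\newcommand{\llv}{\ell\ell^{t_{\mathcal{V}}}}

\title{\bf A Short Proof of the Zheng--Huang Bounds\\ for Derived and Singularity Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

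\begin{document}
\maketitle

\begin{abstract}
Let $\V$ be a set of simple modules over an artin algebra $\Lambda$, with associated radical layer length $n$, and let $d=\min\{\pd\V,\id\V\}$ be finite. Zheng and Huang bounded the dimension of the bounded derived category of $\Lambda$ by $(d+2)(n+1)-2$ and, when $\pd\V$ is finite, that of the singularity category by $\max\{0,n-2\}$. We deduce both bounds from one elementary construction. The same argument lowers the first bound to $n+d$, which is optimal for all $n$ and $d$.
\end{abstract}

\section{Introduction}

The dimension of a triangulated category, due to Rouquier \cite{Rou}, counts the cones needed to obtain every object from a single one. For an artin algebra $\Lambda$, write $\mod\Lambda$ for the category of finitely generated right modules, $D^b(\mod\Lambda)$ for its bounded derived category and $D^b_{sg}(\mod\Lambda)$ for its singularity category. The classical upper bounds for $\dim D^b(\mod\Lambda)$ are $\LL(\Lambda)-1$, where $\LL$ denotes Loewy length, and $\gldim\Lambda$; see \cite[Propositions 7.37 and 7.4]{Rou} and \cite[Proposition 2.6]{KK}.

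Zheng and Huang unified these bounds by means of the radical layer length $\llv(\Lambda)$, which Huard, Lanzilotta and Mendoza \cite{HLM} attach to a set $\V$ of simple modules. Let $\pd\V$ and $\id\V$ be the suprema of the projective and injective dimensions of the members of $\V$. Both dimensions are taken to be $-1$ for the empty set and for the zero module. Throughout the paper,
$$n:=\llv(\Lambda),\qquad d:=\min\{\pd\V,\id\V\}.$$

\begin{theorem}[{\cite[Theorems 3.12 and 3.14]{ZH20}}]\label{thm1.1}
For any artin algebra $\Lambda$ and any $\V$,
\begin{enumerate}
\item[(1)] $\dim D^b(\mod\Lambda)\leqslant(d+2)(n+1)-2$;
\item[(2)] if $\pd\V<\infty$, then $\dim D^b_{sg}(\mod\Lambda)\leqslant\max\{0,n-2\}$.
\end{enumerate}
\end{theorem}

The hypothesis in (2) is that of \cite[Theorem 3.14]{ZH20}. It is not repeated in the introduction of that paper, but some finiteness assumption is needed (Example \ref{exa4.2}).

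The proof of (1) in \cite{ZH20} cuts a complex into $2n+1$ layers of two alternating kinds and resolves $n+1$ of them separately. Part (2) has its own proof, which uses a reduction to modules, high syzygies, the horseshoe lemma and a separate argument for $n\leqslant1$. Both proofs draw on the theory of layer lengths in \cite{HLM}. Later work bounds $\dim D^b(\mod\Lambda)$ by $2(n+d)+1$ \cite[Theorems 3.3 and 3.12]{ZH22} and, for $n\geqslant2$, by $2n+\pd\V-1$ \cite[Theorem 1.3]{Z22}. These arguments add further steps to the same alternating filtration, and neither bound covers all cases of (1).

We give a short proof of the following statement. It contains Theorem \ref{thm1.1}, because
$$(d+2)(n+1)-2=(n+d)+n(d+1)\quad\text{and}\quad d\geqslant-1.$$

\begin{theorem}[Theorems \ref{thm3.3} and \ref{thm3.4}, Proposition \ref{prop3.5}]\label{thm1.2}
For any artin algebra $\Lambda$ and any $\V$,
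\begin{enumerate}
\item[(1)] $\dim D^b(\mod\Lambda)\leqslant n+d$;
\item[(2)] if $d<\infty$, then $\dim D^b_{sg}(\mod\Lambda)\leqslant\max\{0,n-2\}$.
\end{enumerate}
\end{theorem}

The number $n$ is just the Loewy length of a corner algebra $e\Lambda e$. Given a complex $X$, we resolve $Xe$ over $e\Lambda e$ and tensor back to $\Lambda$. This gives a map $Y\to X$ such that all composition factors of the cohomology of its cone lie in $\V$. Thus $\V$ has to be dealt with only once. Filtering $Y$ by powers of $\rad(e\Lambda e)$ gives the first bound, and filtering it by degree gives the second. Nothing about layer lengths is used beyond their definition. The two classical bounds are not used either; they are the cases of (1) in which $\V$ is empty or contains all simple modules.

The ingredients have the following sources. For modules, the resolution in Lemma \ref{lem3.1} goes back to Auslander \cite{Aus}; see also \cite[Remark 2.2(5)]{Z22}. Rouquier \cite{Rou} used both radical filtrations and finite resolutions by summands of a fixed module to bound dimensions. Lemma \ref{lem2.2} is known, and we include its proof. Comparing $\Lambda$ with $e\Lambda e$ is a standard method, applied to derived and singularity categories in \cite{Chen,Psa,Shen}. What we add is the use of one resolution over $e\Lambda e$ that is both bounded and has radical differential. The number $n+d$ was known to bound the extension dimension of $\mod\Lambda$ (\cite[Theorem 3.19]{ZMH}, \cite[Theorem 3.12]{ZH22}); as a bound for $\dim D^b(\mod\Lambda)$ it appears to be new.

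Section 2 fixes notation and Section 3 contains the proof. Section 4 shows that Theorem \ref{thm1.2}(1) is optimal and that the hypothesis in Theorem \ref{thm1.2}(2) cannot be dropped.

\section{Preliminaries}

All modules are finitely generated right modules. Differentials are denoted by $\partial$ and raise degree. We write $\add M$ for the class of summands of finite sums of copies of $M$, and $\mathbb D$ for the usual duality. Recall that a bounded complex $Z$ over an artin algebra has a {\bf minimal projective resolution}, that is, a quasi-isomorphism $P\to Z$ with $P$ a bounded above complex of projective modules and $\partial P\subseteq\rad P$. It is obtained from any projective resolution by deleting contractible summands.

\subsection{The dimension of a triangulated category}

Let $G$ be an object of a triangulated category $\mathcal T$. Put $\langle G\rangle_0=0$, and let $\langle G\rangle_1$ consist of the summands of finite sums of shifts of $G$. Inductively, $\langle G\rangle_{m+1}$ consists of the summands of objects $X$ that fit into a triangle $A\to X\to B\to A[1]$ with $A\in\langle G\rangle_m$ and $B\in\langle G\rangle_1$.

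\begin{definition}[\cite{Rou}]
$\dim\mathcal T:=\inf\{m\geqslant0\mid\mathcal T=\langle G\rangle_{m+1}\text{ for some }G\in\mathcal T\}$.
\end{definition}

By the octahedral axiom, for any triangle $A\to X\to B\to A[1]$,
\begin{equation}\label{eq2.1}
A\in\langle G\rangle_a\ \text{ and }\ B\in\langle G'\rangle_b\quad\Longrightarrow\quad X\in\langle G\oplus G'\rangle_{a+b}.
\end{equation}

\begin{lemma}[{\cite[Proposition 3.2]{AT}; compare \cite[Proposition 2.6]{KK}}]\label{lem2.2}
Let $C\in D^b(\mod\Lambda)$ and let $a\geqslant-1$ be an integer. If $\pd H^i(C)\leqslant a$ for all $i$, then $C\in\langle\Lambda\rangle_{a+1}$. If $\id H^i(C)\leqslant a$ for all $i$, then $C\in\langle\mathbb D\Lambda\rangle_{a+1}$.
\end{lemma}

\begin{proof}
By duality it suffices to prove the first assertion. If $a=-1$, then $C\cong0$. Otherwise, lift projective covers $P^i\to H^i(C)$ to the cocycles of $C$. This gives a chain map $P\to C$, where $P$ has zero differential and so lies in $\langle\Lambda\rangle_1$. The cohomology modules of its cone are the kernels of the covers, which have projective dimension at most $a-1$. Now use induction and (\ref{eq2.1}).
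\end{proof}

\subsection{Radical layer lengths and idempotents}

Let $\FV$ be the class of modules with all composition factors in $\V$. It is a torsion-free class, and the corresponding torsion radical $t_\V$ sends $M$ to its smallest submodule with quotient in $\FV$.

\begin{definition}[\cite{HLM}]
$\llv(M):=\inf\{i\geqslant0\mid t_\V(\rad\circ\, t_\V)^i(M)=0\}$.
\end{definition}

Write $1\in\Lambda$ as a sum of orthogonal primitive idempotents $e_j$, and let $e$ be the sum of those for which the top of $e_j\Lambda$ is not in $\V$. Then $M\in\FV$ if and only if $Me=0$. Set
$$\Gamma:=e\Lambda e,\qquad N:=\rad\Gamma=e(\rad\Lambda)e,\qquad N^0:=\Gamma.$$

\begin{lemma}\label{lem2.4}
The number $n$ is the least $i\geqslant0$ such that $N^i=0$.
\end{lemma}

\begin{proof}
A quotient $M/U$ is killed by $e$ exactly when $Me\subseteq U$, so $t_\V(M)=Me\Lambda$. Since $\rad M=M\rad\Lambda$, induction gives $t_\V(\rad\circ\, t_\V)^i(\Lambda)=\Lambda N^i\Lambda$.
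\end{proof}

\section{Main results}

A minimal projective resolution over $\Gamma$ can be made to stop by passing to smaller and smaller quotients of $\Gamma$.

\begin{lemma}\label{lem3.1}
For every bounded complex $Z$ over $\Gamma$ there is a quasi-isomorphism $f\colon Q\to Z$ such that $Q$ is bounded, $\partial Q\subseteq QN$, all terms of $Q$ lie in $\add(\bigoplus_{k=1}^n\Gamma/N^k)$, and at most $\max\{0,n-1\}$ of them are non-projective.
\end{lemma}

\begin{proof}
If $n=0$, then $\Gamma=0$ and we take $Q=0$. Otherwise, shift $Z$ so that $Z^i=0$ for $i\leqslant0$. Let $P\to Z$ be a minimal projective resolution and put $Q^i=P^i$ for $i\geqslant0$. As $H^0(P)=0$, the module $K_1:=\Ker(Q^0\to Q^1)$ lies in $Q^0N$, so it is killed by $N^{n-1}$.

For $j=1,\dots,n-1$ in turn, given $K_j$ killed by $N^{n-j}$, let $Q^{-j}\to K_j$ be its projective cover over $\Gamma/N^{n-j}$. The kernel $K_{j+1}$ lies in $Q^{-j}N$, so it is killed by $N^{n-j-1}$. In particular $K_n=0$. The resulting complex
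$$Q:\quad 0\to Q^{1-n}\to\cdots\to Q^{-1}\to P^0\to P^1\to\cdots$$
is exact in degrees $\leqslant0$ and has the same cohomology as $P$ in positive degrees. So the maps $P^i\to Z^i$ for $i\geqslant0$ define the required quasi-isomorphism.
\end{proof}

Put $W:=\bigoplus_{k=1}^n e\Lambda/N^k\Lambda$. Both bounds will be read off from the following triangle.

\begin{proposition}\label{prop3.2}
Every bounded complex $X$ over $\Lambda$ fits into a triangle of bounded complexes $Y\to X\to C\to Y[1]$ such that
\begin{enumerate}
\item[(1)] $H^i(C)\in\FV$ for all $i$;
\item[(2)] all terms of $Y$ lie in $\add W$, and at most $\max\{0,n-1\}$ of them are non-projective;
\item[(3)] $\partial(Ye)\subseteq YN$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $f\colon Q\to Xe$ as in Lemma \ref{lem3.1}, and let $C$ be the cone of
$$Y:=Q\otimes_\Gamma e\Lambda\longrightarrow X,\qquad q\otimes a\mapsto f(q)a.$$
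The exact functor $M\mapsto Me$ sends $Y$ to $Q$ and this map to $f$. Hence $H^i(C)e=0$ for all $i$, and (1) and (3) follow. Part (2) holds because $-\otimes_\Gamma e\Lambda$ sends $\Gamma/N^k$ to $e\Lambda/N^k\Lambda$ and $\Gamma$ to the projective module $e\Lambda$.
\end{proof}

\subsection{An upper bound for $\dim D^b(\mod\Lambda)$}

\begin{theorem}\label{thm3.3}
$\dim D^b(\mod\Lambda)\leqslant n+d$.
\end{theorem}

\begin{proof}
We may assume $d<\infty$. Let $E=\Lambda$ if $d=\pd\V$, and $E=\mathbb D\Lambda$ otherwise. Put
$$G:=\bigoplus_{i=0}^{n-1}N^i\Lambda/N^{i+1}\Lambda.$$
Given $X$, take the triangle of Proposition \ref{prop3.2}. Modules in $\FV$ have projective dimension at most $\pd\V$ and injective dimension at most $\id\V$, so $C\in\langle E\rangle_{d+1}$ by Lemma \ref{lem2.2}.

Next, filter $Y$ by the subcomplexes
$$Y=YN^0\Lambda\supseteq YN\Lambda\supseteq\cdots\supseteq YN^n\Lambda=0.$$
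Each of the $n$ factors has zero differential, since
$$\partial(YN^i\Lambda)=\partial(Ye)N^i\Lambda\subseteq YN^{i+1}\Lambda.$$
Its terms lie in $\add G$, because the additive functor $M\mapsto MN^i\Lambda/MN^{i+1}\Lambda$ sends $e\Lambda/N^k\Lambda$ to $N^i\Lambda/N^{i+1}\Lambda$ if $i<k$, and to zero otherwise. So each factor is in $\langle G\rangle_1$. By (\ref{eq2.1}), $Y\in\langle G\rangle_n$ and $X\in\langle G\oplus E\rangle_{n+d+1}$.
\end{proof}

\subsection{An upper bound for $\dim D^b_{sg}(\mod\Lambda)$}

The category $D^b_{sg}(\mod\Lambda)$ is the Verdier quotient of $D^b(\mod\Lambda)$ by the bounded complexes of projective modules.

\begin{theorem}\label{thm3.4}
If $\pd\V<\infty$, then $\dim D^b_{sg}(\mod\Lambda)\leqslant\max\{0,n-2\}$.
\end{theorem}

\begin{proof}
Given $X$, view the triangle of Proposition \ref{prop3.2} in $D^b_{sg}(\mod\Lambda)$. Filter $Y$ by degree, that is, by its brutal truncations. The factors are the shifted terms of $Y$, and the projective ones vanish. Hence Proposition \ref{prop3.2}(2) gives
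\begin{equation}\label{eq3.1}
Y\in\langle W\rangle_{\max\{0,n-1\}}\quad\text{in }D^b_{sg}(\mod\Lambda).
\end{equation}
Since $\pd\V<\infty$, Lemma \ref{lem2.2} shows that $C$ vanishes in this category, so $X\cong Y$.
\end{proof}

Theorem \ref{thm1.1} is now proved. The same triangle gives the following supplement, which completes Theorem \ref{thm1.2}.

\begin{proposition}\label{prop3.5}
The conclusion of Theorem \ref{thm3.4} also holds if $\id\V<\infty$.
\end{proposition}

\begin{proof}
Let $P$ be a minimal projective resolution of a bounded complex $X$ over $\Lambda$. For $S\in\V$ and $i\gg0$ we have
$$\Hom_\Lambda(P^{-i},S)\cong\Hom_{D^b(\mod\Lambda)}(X,S[i])=0,$$
so $P^{-i}\in\add e\Lambda$ for $i\gg0$. Discarding finitely many terms of $P$, we see that in $D^b_{sg}(\mod\Lambda)$ the object $X$ is a shift of a module $M$ that has a projective resolution with terms in $\add e\Lambda$. For $L\in\FV$ we have $\Hom_\Lambda(e\Lambda,L)=0$, and hence $\Ext^i_\Lambda(M,L)=0$ for all $i\geqslant0$.

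Apply Proposition \ref{prop3.2} to $M$. Since $C$ is a finite extension of shifts of modules in $\FV$, the map $M\to C$ is zero in $D^b(\mod\Lambda)$. So $M$ is a summand of $Y$. Now use (\ref{eq3.1}), whose proof required no assumption on $\V$.
\end{proof}

\section{Examples}

In \cite[Examples 4.1 and 4.2]{ZH20} one has $n=2$ and $d=1$, so Theorem \ref{thm3.3} replaces the bound $7$ obtained there by $3$. Our first example shows that no smaller function of $n$ and $d$ is an upper bound. The second concerns the hypothesis of Theorem \ref{thm1.2}(2). Let $k$ be an algebraically closed field.

\begin{example}\label{exa4.1}
Fix integers $a\geqslant0$ and $b\geqslant-1$ with $r:=a+b\geqslant0$. Let $\Lambda$ be the Beilinson algebra over $k$. It has vertices $0,\dots,r$, arrows $x_0,\dots,x_r$ from each vertex to the next, and relations $x_ix_j=x_jx_i$. It is known that $\dim D^b(\mod\Lambda)=r$; see \cite[Example 3.4]{ZH22}.

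Take $\V=\{S(i)\mid a\leqslant i\leqslant r\}$. Then $e=e_0+\cdots+e_{a-1}$, and $n=a$ by Lemma \ref{lem2.4}. Paths starting at $i$ have length at most $r-i$, so $\pd S(i)\leqslant r-i$ and $d\leqslant b$. Theorem \ref{thm3.3} gives $r\leqslant n+d\leqslant a+b=r$. Therefore $(n,d)=(a,b)$ and
$$\dim D^b(\mod\Lambda)=n+d.$$
\end{example}

\begin{example}\label{exa4.2}
Let $\Lambda=k[x,y]/(x^2,y^2)$ and let $\V$ consist of the unique simple module. Then $n=0$ and $d=\infty$. As $\Lambda$ is self-injective, $D^b_{sg}(\mod\Lambda)$ is the stable module category, with shift the inverse of the syzygy functor $\Omega$ \cite[Theorem 2.1]{Ric}. The modules $M_\lambda=\Lambda/(x+\lambda y)$ with $\lambda\in k$ are indecomposable, non-projective and pairwise non-isomorphic, and $\Omega M_\lambda\cong M_{-\lambda}$. By the Krull--Schmidt theorem, each $\langle G\rangle_1$ contains only finitely many of them. Hence
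$$\dim D^b_{sg}(\mod\Lambda)\geqslant1>\max\{0,n-2\}.$$
\end{example}

\begin{thebibliography}{99}

\bibitem{AT} T. Aihara and R. Takahashi, Generators and dimensions of derived categories of modules, Comm. Algebra 43 (2015), 5003--5029.

\bibitem{Aus} M. Auslander, Representation Dimension of Artin Algebras, Queen Mary College Mathematics Notes, London, 1971.

\bibitem{Chen} X.-W. Chen, Singularity categories, Schur functors and triangular matrix rings, Algebr. Represent. Theory 12 (2009), 181--191.

\bibitem{HLM} F. Huard, M. Lanzilotta and O. Mendoza Hern\'andez, Layer lengths, torsion theories and the finitistic dimension, Appl. Categ. Structures 21 (2013), 379--392.

\bibitem{KK} H. Krause and D. Kussin, Rouquier's theorem on representation dimension, Contemp. Math. 406 (2006), 95--103.

\bibitem{Psa} C. Psaroudakis, Homological theory of recollements of abelian categories, J. Algebra 398 (2014), 63--110.

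\bibitem{Ric} J. Rickard, Derived categories and stable equivalence, J. Pure Appl. Algebra 61 (1989), 303--317.

\bibitem{Rou} R. Rouquier, Dimensions of triangulated categories, J. K-Theory 1 (2008), 193--256.

\bibitem{Shen} D. Shen, A note on singular equivalences and idempotents, arXiv:2001.04614.

\bibitem{Z22} J. Zheng, The derived dimensions of $(m,n)$-Igusa-Todorov algebras, J. Algebra 612 (2022), 227--247; arXiv:2105.06684.

\bibitem{ZH20} J. Zheng and Z. Huang, An upper bound for the dimension of bounded derived categories, J. Algebra 556 (2020), 1211--1228; arXiv:2004.14131.

\bibitem{ZH22} J. Zheng and Z. Huang, The derived and extension dimensions of abelian categories, J. Algebra 606 (2022), 243--265; arXiv:2205.04133.

\bibitem{ZMH} J. Zheng, X. Ma and Z. Huang, The extension dimension of abelian categories, Algebr. Represent. Theory 23 (2020), 693--713; arXiv:1902.09176.

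\end{thebibliography}

\end{document}
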